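\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wn}{W^{(n)}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\begin{document}
\title[Fewest big jumps: optimal windows and integer excess]{The fewest-big-jumps principle for optimal windows and at integer excess}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability that a sum of $n$ independent heavy-tailed variables, truncated at height $n$, falls in a short window at distance $\rho n$ above its mean. For non-integer $\rho$ we characterise the windows for which the formula of Kerriou and M\"orters holds. A window may consist of a single lattice point, even when the law of the summands has large gaps. We then prove an asymptotic formula that is uniform over bounded sets of $\rho\ge0$, integers included, for an arbitrary shape of the truncation. At an integer $k$ the number of big jumps can be $k$ or $k+1$, and we find the threshold between these cases. As an application we determine, in every dimension, the smallest windows for which the principle holds for the number of edges of a geometric random graph.
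\end{abstract}
\maketitle

\section{Introduction}

A sum of independent heavy-tailed random variables typically becomes large because one of its terms does. If the $n$ terms are truncated at height $n$, an excess $\rho n$ with $\rho>1$ has to be shared by several of them. The \emph{fewest-big-jumps principle} of Kerriou and M\"orters \cite{KM} says that, for non-integer $\rho$, exactly $\lceil\rho\rceil$ terms are used. Their main theorem gives the asymptotic probability that the sum falls in a window around the prescribed value. It has two restrictions. The window must be wider than the fluctuations of the sum, whereas in a model of condensation one would like to fix the total mass exactly. Moreover, the integer values of $\rho$, where the order of the probability changes, are excluded.

Related work on truncated sums concerns tails and macroscopic sets. Chakrabarty found multiple big jumps for censored random vectors \cite{Ch12}. For variables set to zero above a threshold, he obtained the tail at $k$ times the threshold when the tail index satisfies $\alpha\ge k$ or $\alpha<k/(k+2)$ \cite{Ch17}. Chong and Borovkov \cite{CB} followed the tail through the integer multiples of the threshold for censored variables with $\alpha>2$. These papers allow more general truncation heights than we do, but they do not give local probabilities. Local results without truncation, such as \cite{Do,DDS,BBY}, assume that the law of the summands is regular on the windows under consideration.

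In this paper we remove both restrictions. Theorem~\ref{thm:general} treats arbitrary triangular schemes. It identifies the exact moment condition behind the principle, and shows that on every scale the case of one jump implies all others. Theorem~\ref{thm:window} gives a necessary and sufficient condition on the window when the tails are regularly varying. The summands need only be regular on the scale of the fluctuations of the \emph{sum}, however small the window is. Theorem~\ref{thm:uniform} is a local limit theorem that holds uniformly across the integers, for every $\alpha>1$. It shows that at an integer excess the smallest possible number of jumps is not always the most likely one, see Corollary~\ref{cor:integer}.

In Theorem~\ref{thm:graph} we apply these results to the random graph of \cite{KM}. Up to dimension three the principle holds for the exact number of edges. In higher dimensions this is true only if the radii have sufficiently heavy tails.

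\section{The principle for optimal windows and all values of the excess}

Let $\Wn_1,\ldots,\Wn_n$ be independent copies of a random variable $\Wn$ with law $F_n$. Put $T_m=\Wn_1+\cdots+\Wn_m$ and $S_n=T_n$. We write $a_n\ll b_n$ if $a_n/b_n\to0$, and we allow $n$ to be restricted to a subsequence.

\begin{assumption}\label{A1}
$0\le\Wn\le n$ and $\mu_n:=\EE\Wn\to\mu<\infty$.
\end{assumption}

\begin{assumption}\label{A2}
$\PP(\Wn>tn)/f(n)\to\nu(t,1]<\infty$ for all $t\in(0,1)$. Here $f$ varies regularly with index $-\alpha<-1$, and $\nu$ is a measure on $(0,1]$ with a continuous density $h$ on $(0,1)$.
\end{assumption}

In the \emph{lattice case} all $\Wn$ take values in $\ell\Z$ for a fixed $\ell>0$, and the \emph{admissible} widths are the positive multiples of $\ell$. Otherwise every positive width is admissible and $\ell$ is an arbitrary positive constant. A \emph{scale} is a sequence with $n^{-A}\le r_n\ll n$ for some $A$.

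The summands are \emph{smooth on scale $r_n$} if, for all admissible widths $r_n\le w_n\ll n$,
\begin{equation}\label{smooth}
\PP(tn<\Wn\le tn+w_n)=(h(t)+o(1))\,\frac{w_n}n\,f(n)
\end{equation}
locally uniformly in $t\in(0,1)$. Let $I_n(\rho)=(n(\mu+\rho),\,n(\mu+\rho)+w_n]$. The \emph{principle holds on scale $r_n$} if, for the same widths and all $k\ge1$,
\begin{equation}\label{fbj}
\PP(S_n\in I_n(\rho))=(K_\rho+o(1))\binom nk\frac{w_n}n\,f(n)^k
\end{equation}
locally uniformly in $\rho\in(k-1,k)$. Here $K_\rho$ is the continuous density of $\nu^{*k}$ on $(k-1,k)$, which is the constant of \cite{KM}. By taking differences of windows, either property extends to admissible widths $w_n\ge cr_n$, for any $c>0$.

\begin{theorem}\label{thm:general}
Suppose that Assumptions~\ref{A1} and~\ref{A2} hold.
\begin{enumerate}[label=(\alph*)]
\item The principle holds on some scale if and only if
\begin{equation}\label{C}
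\lim_{\eps\downarrow0}\limsup_{n\to\infty}\EE\big[\Wn\big(n^{a\Wn/n}-1\big);\,\Wn\le\eps n\big]=0\quad\text{for all }a>0.\tag{C}
\end{equation}
\item Under \eqref{C} it holds on every scale on which the summands are smooth.
\item It holds on a given scale as soon as \eqref{fbj} holds on that scale for $k=1$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:C}
The hypotheses of \cite{KM} imply Assumptions~\ref{A1} and~\ref{A2} and smoothness on a scale $n\eta_n$. The conclusion there is \eqref{fbj} for $w_n\gg n(\eta_n\vee\zeta_n)$, where $\PP(|S_n-n\mu|>\zeta_nn)\le\zeta_n$. Part (b) removes $\zeta_n$.

Condition \eqref{C} holds if $(\Wn)$ is bounded in $L^p$ for some $p>1$, as one sees by splitting the expectation at $n/\log^2n$. Such a bound is used in the proof in \cite{KM} and holds in all examples there, but it does not follow from the stated hypotheses. Indeed, let $m_n=\lceil\log\log n\rceil$. Let $\Wn=n/m_n$ with probability $m_n/n$, and let $\Wn$ be a Pareto variable censored at $n$ otherwise. Then \eqref{fbj} fails, because $\rho m_n$ additional summands of size $n/m_n$ occur with probability $e^{-O(m_n)}$.
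\end{remark}

The small summands can smooth out irregularities in the law of the big ones. To quantify this we need information on values between $1$ and $n$.

\begin{assumption}\label{A3}
$\Wn$ converges in law to a variable $W$ whose tail $G(x)=\PP(W>x)$ varies regularly with index $-\alpha$. We have $f=G$, and $\PP(\Wn>x_n)\sim G(x_n)$ whenever $1\ll x_n\ll n$. Moreover, $|\EE e^{i\xi W}|<1$ for $0<|\xi|\le\pi/\ell$ in the lattice case, and for all $\xi\ne0$ otherwise.
\end{assumption}

Choose $\sigma_n\to\infty$ with $nG(\sigma_n)\to1$ if $\alpha<2$, and with $\sigma_n^2\sim n\Var(W\wedge\sigma_n)$ if $\alpha\ge2$. Then $\sigma_n=n^{1/\bar\alpha+o(1)}$, where $\bar\alpha=\alpha\wedge2$, and $(S_n-n\mu_n)/\sigma_n$ converges in law to a variable $Y$. It is standard normal if $\alpha\ge2$, and centred stable with L\'evy density $\alpha y^{-\alpha-1}\one_{y>0}$ otherwise. We denote its density, which is positive everywhere, by $g$.

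\begin{theorem}\label{thm:window}
Suppose that Assumptions~\ref{A1}--\ref{A3} hold and let $r_n\ge\ell$ be a scale. The principle holds on scale $r_n$ if and only if the summands are smooth on scale $r_n\vee\sigma_n$.
\end{theorem}

In particular, in the lattice case smoothness on scale $\sigma_n$ is necessary and sufficient for
\begin{equation}\label{point}
\PP(S_n=m)=(K_\rho+o(1))\binom nk\frac\ell n\,G(n)^k
\end{equation}
to hold whenever $m\in\ell\Z$ and $m/n-\mu\to\rho\in(k-1,k)$ for some $k\ge1$.

Just above an integer the last jump is smaller than order $n$. We therefore extend smoothness on scale $r_n\vee\sigma_n$ to such jumps. No further condition is placed on the law near the truncation point.

\begin{assumption}\label{A4}
The function $\chi(t)=t^{\alpha+1}h(t)$ is positive on $(0,1)$ and $\chi(0+)=\alpha$. With $p_n(x):=\chi(x/n)G(x)/x$ we have
\[
\PP(x_n<\Wn\le x_n+s_n)\sim s_np_n(x_n)\quad\text{whenever } r_n\vee\sigma_n\le s_n\ll x_n\text{ and }\limsup x_n/n<1.
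\]
\end{assumption}

\noindent{\bf Examples.}
Let $W\ge0$ be non-lattice, or integer valued with span one. Suppose that its tail $G$ varies regularly with index $-\alpha$ and that $\PP(x<W\le x+s)\sim\alpha sG(x)/x$ for $1\ll s\ll x$. All four assumptions hold with $r_n=\ell$ in the following cases.
\begin{enumerate}[label={\bf(\alph*)}]
\item $\Wn=W\wedge n$. Here $h(t)=\alpha t^{-\alpha-1}$ and $\nu\{1\}=1$.
\item $\Wn$ is $W$ conditioned on $W\le n$. Here $h$ is the same and $\nu\{1\}=0$.
\item $W$ is non-lattice and $\Wn=n\phi(W/n)$, for a $C^1$ bijection $\phi\colon[0,\infty)\to[0,1)$ with $\phi'>0$ and $\phi'(0)=1$. Here $\nu(t,1]=\phi^{-1}(t)^{-\alpha}$.
\end{enumerate}

Our uniform result involves a profile $q_n$, which describes the summands other than the $k$ largest. For $b>0$ let $\Lambda_{n,b}(\lambda)=n\log\EE[e^{\lambda(\Wn-\mu_n)};\Wn\le b]$, and define the saddle point density
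\[
g_{n,b}(z)=\big(2\pi\Lambda_{n,b}''(\lambda)\big)^{-1/2}e^{\Lambda_{n,b}(\lambda)-\lambda z},\qquad\text{where }\Lambda'_{n,b}(\lambda)=z.
\]
Put $\tau_n=(nG(\sigma_n))^{-1/(8\alpha+8)}$ and $b_n=\sigma_n/\tau_n^2$, and let $L_n\to\infty$ sufficiently slowly. For $z<n$ and $t=z/\sigma_n$ set
\[
q_n(z)=\begin{cases}
g_{n,n}(z)\one_{t\ge-\log n}&\text{if }t<-L_n,\\
\sigma_n^{-1}g(t)&\text{if }|t|\le L_n,\\
np_n(z)+g_{n,b_n}(z)\one_{t\le\tau_n}&\text{if }t>L_n.
\end{cases}
\]
If $\alpha<2$ then $\tau_n\to1$, so the last term is absent.

\begin{theorem}\label{thm:uniform}
Suppose that Assumptions~\ref{A1}--\ref{A4} hold for a scale $r_n\ge\ell$. Let $r_n\le w_n\ll n$ be admissible and let $k\ge0$ be an integer. Then, uniformly in $\rho\ge0$ with $|\rho-k|\le\frac12$,
\begin{equation}\label{uniform}
\PP(\rho n<S_n-n\mu_n\le\rho n+w_n)\sim\binom nk\int_{\rho n}^{\rho n+w_n}\EE\Big[q_n(x-T_k);\ x-T_k<\min_{i\le k}\Wn_i\Big]\,dx.
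\end{equation}
For $k=0$ the integrand is $q_n(x)$.
\end{theorem}

\begin{remark}\label{rem:gauss}
If $\alpha>2$ and $\sigma_n^2=n\Var\Wn$, then \eqref{uniform} also holds with the simpler profile
\[
q_n(z)=(2\pi\sigma_n^2)^{-1/2}e^{-z^2/(2\sigma_n^2)}+np_n(z)\one_{z>\sigma_n}.
\]
\end{remark}

We now evaluate \eqref{uniform} at an integer. Let $\bar\nu(s)=\nu(1-s,1]$. Write $\mathcal I_0g=g$ and, for $a>0$, $\mathcal I_ag(y)=\Gamma(a)^{-1}\int_0^\infty s^{a-1}g(y+s)\,ds$.

\begin{corollary}\label{cor:integer}
Suppose that Assumptions~\ref{A1}--\ref{A4} hold with $r_n=\ell$. Suppose also that $\bar\nu$ varies regularly at zero with index $\gamma\ge0$, and that $\PP(\Wn>n-s_n)\sim G(n)\bar\nu(s_n/n)$ whenever $s_n\ll n$ and $\liminf s_n/\sigma_n>0$. For $k\ge1$ and $y\in\R$ let
\[
\mathcal E=\{y\sigma_n<S_n-n(\mu_n+k)\le y\sigma_n+\ell\},\qquad\gamma^*=\max\{\alpha+1,\,2\alpha-1\}.
\]
\begin{enumerate}[label=(\alph*)]
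\item If $k\gamma<\gamma^*$, then
\[
\PP(\mathcal E)\sim\binom nk\frac\ell{\sigma_n}\Big(\Gamma(1+\gamma)\,G(n)\,\bar\nu(\sigma_n/n)\Big)^k\,\mathcal I_{k\gamma}g(y).
\]
Given $\mathcal E$, in probability, $k$ summands are $n-O(\sigma_n)$ and all others are $o(n)$.
\item If $k\gamma>\gamma^*$, then
\[
\PP(\mathcal E)\sim K_{k+}\binom n{k+1}\frac\ell n\,G(n)^{k+1},
\]
where $K_{k+}=(k+1)\int h(k-\sum x_i)\one_{0<k-\sum x_i<\min x_i}\,\nu^{\otimes k}(dx)\in(0,\infty)$. Given $\mathcal E$, in probability, $k+1$ summands are of order $n$ and all others are $o(n)$.
\end{enumerate}
\end{corollary}

In Example (a) we have $\gamma=0$, so there are always $k$ jumps. In Example (b) we have $\gamma=1$, so an extra jump appears at all integers $k>\gamma^*$. The truncation $\phi(x)=x/(1+x)$ of a Pareto variable is used in \cite{KM} to illustrate the difficulty at integers. It has $\gamma=\alpha$, so there is one jump at $k=1$ and there are $k+1$ jumps at every $k\ge2$. The borderline case $k\gamma=\gamma^*$ is covered by Theorem~\ref{thm:uniform}, but we do not evaluate it further.

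\section{The random graph model}

The graph of \cite{KM} has the $n=M^d$ points of the torus $(\Z/M\Z)^d$ as vertices, where $M=2N+1$. Each vertex carries an independent copy of a radius $R$ and sends an oriented edge to every other vertex at Euclidean distance less than that radius. We assume that the tail of $R$ varies regularly with index $-\beta<-d$ and that
\begin{equation}\label{radius}
\PP(x<R\le x+s)\sim\beta s\,\PP(R>x)/x\qquad\text{as }x\to\infty,\ 0<s\ll x.
\end{equation}
This follows from the condition on the slowly varying part in \cite{KM}. The number of edges is the sum $S_n$ of the outdegrees, which are independent copies of
\[
\Wn=A_N(R)-1,\qquad A_N(r):=\#\{x\in\{-N,\ldots,N\}^d\colon |x|<r\text{ or }x=0\}.
\]
Let $W$ be the outdegree in $\Z^d$. Its tail $G$ has index $-\alpha$ with $\alpha=\beta/d$. Let $\ell$ be the largest power of two dividing $2d$. The windows in \cite{KM} are wider than $N^{d-1/d}$.

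\begin{theorem}\label{thm:graph}
If $d\le3$, the principle holds for the number of edges on every scale $r_n\ge\ell$. If $d\ge4$, it holds on a scale $r_n\ge\ell$ if and only if
\[
r_n\vee\sigma_n\gg e_n:=\begin{cases}N^2\log\log N&\text{if }d=4,\\ N^{d-2}&\text{if }d\ge5.\end{cases}
\]
Whenever it holds, so does \eqref{uniform}.
\end{theorem}

Thus formula \eqref{point} for the exact number of edges is valid if $d\le3$ or $\beta<d^2/(d-2)$. If $d\ge4$ and $\beta>d^2/(d-2)$, it fails for some sequence of values of $m$.

\begin{proof}
Let $\omega_d$ be the volume of the unit ball and $\mathsf v(s)$ the volume of $B(0,s)\cap[-\frac12,\frac12]^d$. On $(0,\sqrt d/2)$ the function $\mathsf v$ has a positive continuous derivative. We have $A_N(r)\sim n\mathsf v(r/M)$ as $r,N\to\infty$, and $\Wn=W$ if $R\le N$. This gives Assumptions~\ref{A1} and~\ref{A2} and the tail conditions of Assumption~\ref{A3}, with $\nu(t,1]=\omega_d^{-\alpha}\mathsf v^{-1}(t)^{-\beta}$. In particular $h>0$, and $\chi=\alpha$ near zero.

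\smallskip\emph{The span.}
Let $\mathcal R_d(m)$ be the number of $x\in\Z^d$ with $|x|^2=m$. Consider a finite set invariant under sign changes and permutations of coordinates. The number of its points with $j\ge1$ non-zero coordinates is a multiple of $2^j\binom dj$. It is therefore divisible by $\ell$, and by $2\ell$ if $j\ge3$. Hence $\Wn\in\ell\Z$.

By \eqref{radius}, the span of $W$ divides $\mathcal R_d(m)$ for all large $m$. If $m$ is an odd square, then $j=1$ contributes $2d$ and $j=2$ a multiple of $8\binom d2$, so $\mathcal R_d(m)\equiv\ell\pmod{2\ell}$. Suppose that an odd prime $p$ divides the span, and let $\vartheta=\sum_{j\in\Z}q^{j^2}\in\mathbb F_p[[q]]$. Then $\vartheta^d$ is a polynomial. So is $P=\vartheta^e$, where $e$ is the part of $d$ prime to $p$. Comparing coefficients of $q^{j^2}$ in $eq\vartheta'P=qP'\vartheta$ gives $p\mid2ej^2$ for all large $j$, which is false. Thus the span is $\ell$ and Assumption~\ref{A3} holds.

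\smallskip\emph{Lattice points in shells.}
For $d\le3$ put $e_n=n^{0.45}$, so that $\sigma_n\gg e_n$. Let $r\to\infty$ with $\limsup r/M<\sqrt d/2$, and let $\Delta\ll r$ with $r^{d-1}\Delta\gg e_n$. We show that
\begin{equation}\label{shell}
A_N(r+\Delta)-A_N(r)\sim M^{d-1}\mathsf v'(r/M)\,\Delta.
\end{equation}
This is trivial for $d=1$. For $d\ge2$ it suffices to show that the shell $r\le|x|<r+\Delta$ contains $(1+o(1))d\omega_dr^{d-1}\Delta$ points of $\Z^d$, and that their directions become equidistributed.

The number of lattice points in a ball of radius $r$ differs from its volume by $O(r^{2/3})$ if $d=2$, by $O(r^{4/3+\eps})$ if $d=3$, and by $O(r^{d-2})$ if $d\ge5$, see \cite{IKKN}. This gives the count for $d\ne4$.

For $d=4$, Jacobi's formula reads $\mathcal R_4(m)=8m(s(m)-s(m/4))$, where $s(m)=\sum_{e\mid m}1/e$ and $s$ vanishes at non-integers. The shell corresponds to $H\sim2r\Delta\gg\log\log N$ consecutive values of $m$. It is therefore enough to prove that, for any $H\ge2$ consecutive positive integers $m=O(N^2)$,
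\begin{equation}\label{sigma}
\sum_ms(m)=\zeta(2)H+O(\log H+\log\log N).
\end{equation}
Write $s(m)=s_1(m)s_2(m)$, where the factors come from the primes $p\le H$ and $p>H$ respectively. By Mertens' theorem the integers $e$ without prime factors above $H$ satisfy $\sum1/e=O(\log H)$. Hence $s_1(m)=O(\log H)$ and $\sum_ms_1(m)=\zeta(2)H+O(\log H)$. A prime $p>H$ divides at most one of our integers, and $O(H\log N)$ primes occur. So Mertens' theorem also gives
\[
\sum_m(s_2(m)-1)\le\prod_ms_2(m)=O\Big(\frac{\log(H\log N)}{\log H}\Big),
\]
and \eqref{sigma} follows.

We turn to equidistribution. For $d=2$ we use van der Corput's bound \cite{Kr}: if $|\phi''|\asymp1/r$ on an interval of length $O(r)$, then $\sum(\{\phi(j)\}-\frac12)=O(r^{2/3})$ over its integers. Counting by columns, the number of points of the shell with $ar<x_1\le br$ and $x_2>0$ is asymptotic to the corresponding area, for all $0\le a<b<1$. By symmetry this suffices.

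For $d\ge3$, the directions of the solutions of $|x|^2=m$ equidistribute as $m\to\infty$, provided $m\not\equiv0,4,7\pmod8$ if $d=3$ \cite{DS}, and $8\nmid m$ if $d=4$ \cite{Po}. There is no restriction if $d\ge5$ \cite{Po}. If $d=3$ and $4\mid m$, or $d=4$ and $8\mid m$, all solutions lie in $2\Z^d$ and we may divide by two. Hence equidistribution holds whenever $\mathcal R_d(m)\to\infty$. The spheres with bounded $\mathcal R_d(m)$ contribute only $O(r\Delta+1)=o(r^{d-1}\Delta)$ points. This proves \eqref{shell}.

\smallskip\emph{Sufficiency.}
Let $e_n\ll s\ll x$ with $\limsup x/n<1$, and put $r=M\mathsf v^{-1}(x/n)$. Apply \eqref{shell} on a grid of mesh $\Delta$, where $e_n\ll r^{d-1}\Delta\ll s$. It shows that the radii for which $x<\Wn\le x+s$ form an interval, located at $(1+o(1))r$, of length $(1+o(1))s/(M^{d-1}\mathsf v'(r/M))$. By \eqref{radius} its probability is $(1+o(1))sp_n(x)$. Thus Assumption~\ref{A4} holds if $r_n\vee\sigma_n\gg e_n$, and Theorems~\ref{thm:window} and~\ref{thm:uniform} apply.

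\smallskip\emph{Necessity.}
For $d\ge4$ there is $m\in[N^2/4,N^2/2]$ with $\mathcal R_d(m)\ge ce_n$. For $d\ge5$ this is the pigeonhole principle. For $d=4$ take an odd $m$ divisible by all odd primes up to $\log N$. The law of $\Wn$ then has a gap of length $ce_n$ at a point $tn$, with $t$ in a fixed compact subset of $(0,1)$. Since $h>0$, smoothness on scale $r_n\vee\sigma_n$ forces $r_n\vee\sigma_n\gg e_n$. Theorem~\ref{thm:window} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

We classify configurations by their number of big summands, as in \cite{KM}, which builds on \cite{Ja}. We then use one big summand, together with the small ones, to hit the window. The remaining big summands enter only through weak convergence.

Call a quantity \emph{negligible} if it is $O(n^{-A})$ for every $A$. Choose $\eps_n\downarrow0$ so slowly that $\eps_n\ge1/\log n$ and $\PP(\Wn>\eps_nn)\le f(n)\log n$ for large $n$. A summand is \emph{big} if it exceeds $\eps_nn$, and $B_n$ is the number of big summands. Let $\hat W$ be $\Wn$ conditioned not to be big. Let $\hat T_m$ be a sum of $m$ independent copies of $\hat W$, independent of the $\Wn_i$. Then $\EE\hat W\to\mu$, and for fixed $j$,
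\begin{equation}\label{decomp}
\PP(S_n\in I,\,B_n=j)=(1+o(1))\binom nj\PP\big(T_j+\hat T_{n-j}\in I,\ \Wn_1,\ldots,\Wn_j\text{ big}\big).
\end{equation}
Fix widths $n^{-A}\le w_n\ll n$. For continuous $\psi\ge0$ with compact support in $(0,1)$ let
\[
\Phi_{n,j}(t)=\frac n{w_nf(n)}\,\EE\big[\psi(\Wn_1/n);\ \Wn_1+\hat T_{n-j}\in I_n(t)\big],\qquad t\in\R.
\]
We say that $(\mathrm U_j)$ holds if $\sup_t\Phi_{n,j}(t)=O(1)$ for every $\psi$. We say that $(\mathrm H_j)$ holds if $\Phi_{n,j}\to\psi h$ uniformly on $\R$ for every $\psi$. The theorem follows from three claims.

\begin{claim}\label{cl:conc}
If \eqref{C} holds, then $\PP(|\hat T_{n-j}-n\mu|>\delta n)$ is negligible for fixed $j$ and $\delta>0$. If \eqref{fbj} holds with $k=1$ for some widths $w_n\ll n$, then \eqref{C} holds.
\end{claim}

\begin{claim}\label{cl:reduce}
Suppose that \eqref{C} holds.
\begin{enumerate}[label=(\roman*)]
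\item If $(\mathrm H_j)$ holds for all $j\ge1$, then \eqref{fbj} holds for all $k$.
\item If \eqref{fbj} holds for $k=1$, then $(\mathrm U_1)$ holds. If in addition $(\mathrm U_j)$ holds for all $j$, then $(\mathrm H_1)$ holds.
\end{enumerate}
\end{claim}

\begin{claim}\label{cl:ratio}
Suppose that $\hat W\in\theta_n\Z$, where $\theta_n$ is at least a negative power of $n$. For each $j\ge2$ there is a bounded sequence $v_n$ such that, for every $A$ and uniformly in $x$,
\[
\PP(\hat T_{n-j}=x-v_n)=(1+o(1))\PP(\hat T_{n-1}=x)+O(n^{-A}).
\]
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(b) By \eqref{smooth}, uniformly in $t\in\R$,
\[
\EE[\psi(\Wn/n);\,tn<\Wn\le tn+w_n]=(\psi h(t)+o(1))w_nf(n)/n.
\]
Condition on $\hat T_{n-j}$. Claim~\ref{cl:conc} and the uniform continuity of $\psi h$ give $(\mathrm H_j)$, so Claim~\ref{cl:reduce}(i) applies.

(a) Necessity is part of Claim~\ref{cl:conc}. The convergence in Assumption~\ref{A2} is locally uniform, by monotonicity. Hence the summands are smooth on scale $r_n$ if $r_n/n\to0$ slowly enough, and (b) gives sufficiency.

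(c) Outside the lattice case, round $\Wn$ down to a multiple of $r_n/n^2$. This preserves both assumptions and changes $S_n$ by at most $r_n/n$. Comparing slightly larger and smaller windows, we see that it does not affect the validity of \eqref{fbj} on scale $r_n$, for any $k$. We may thus use Claim~\ref{cl:ratio}. Summing over the polynomially many values of $x$ gives
\[
\Phi_{n,j}(t)=(1+o(1))\Phi_{n,1}(t+v_n/n)+o(1).
\]
Claims~\ref{cl:conc} and~\ref{cl:reduce}(ii) give \eqref{C} and $(\mathrm U_1)$, hence all $(\mathrm U_j)$. They then give $(\mathrm H_1)$, hence all $(\mathrm H_j)$. Now apply Claim~\ref{cl:reduce}(i).
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:conc}]
The range $(\eps_nn,\eps n]$ contributes at most $n^{1+a\eps}f(n)\log n$ to the expectation in \eqref{C}. This tends to zero for small $\eps$. So \eqref{C} is equivalent to
\[
D_n(\lambda):=\EE[\hat W(e^{\lambda\hat W}-1)]\to0\quad\text{for }\lambda=a(\log n)/n\text{ and all }a>0.
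\]
Since $e^{\pm x}-1\mp x\le x(e^x-1)$ for $x\ge0$, it implies $\EE e^{\pm\lambda\hat W}\le1\pm\lambda\mu+o(\lambda)$. Markov's inequality then bounds the probability in the claim by $n^{-a\delta+o(1)}$, and $a$ is arbitrary.

Suppose that \eqref{C} fails for some $a$. For every small $\delta>0$ there are, along a subsequence, $0<\lambda\le a(\log n)/n$ with $D_n(\lambda)=\delta$. Tilt $\hat W$ by $e^{\lambda\hat W}$. As $1\le\EE e^{\lambda\hat W}\le1+\lambda\EE[\hat We^{\lambda\hat W}]\to1$, the tilted mean tends to $\mu+\delta$. The tilted variance of $\hat T_n/n$ is $O(\eps_n)$. By Chebyshev's and Jensen's inequalities,
\[
\PP\big(S_n/n-\mu\in[\delta/2,2\delta]\big)\ge(1-o(1))\big(\EE e^{\lambda\hat W}\big)^ne^{-\lambda n(\mu+2\delta)}\ge n^{-2a\delta-o(1)}.
\]
Summing \eqref{fbj} over windows would bound the left side by $O(nf(n))$. This is impossible when $2a\delta<\alpha-1$.
\end{proof}

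\begin{proof}[Proof of Claim~\ref{cl:reduce}]
Let $\rho\in[k-1+3\delta,k-3\delta]$. We first show that if all $(\mathrm U_j)$ hold, then
\begin{equation}\label{exactk}
\PP(S_n\in I_n(\rho),\,B_n\ne k)=o(n^{k-1}w_nf(n)^k).
\end{equation}
We have $\PP(B_n\ge m)\le(nf(n)\log n)^m$, which is small enough for a large fixed $m$. For $j<m$ use \eqref{decomp} and put $x_i=\Wn_i/n$. By Claim~\ref{cl:conc}, up to a negligible error we may assume that
\begin{equation}\label{slab}
x_1+\cdots+x_j\in[k-1+\delta,\,k-\delta].
\end{equation}
This excludes $j<k$. It also forces some $x_i$ into $[\delta/j,1-\delta/j]$, since the sum is at distance at least $\delta$ from the integers. Take $0\le\psi\le1$ equal to one on this interval. By $(\mathrm U_j)$, the contribution of $B_n=j$ is $O((nf(n)\log n)^jw_n/n)$. This proves \eqref{exactk}.

(i) For $j=k$ define
\[
\Sigma(x)=\sum_{i=1}^k\psi(x_i)\prod_{l<i}(1-\psi(x_l))\prod_{l\ne i}\one_{x_l>\delta/2}.
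\]
On the set \eqref{slab} all $x_l$ are at least $\delta$ and $\prod_l(1-\psi(x_l))=0$, so $\Sigma=1$ there. Up to a negligible error we may therefore replace the indicator that all $k$ summands are big, in \eqref{decomp}, by $\Sigma$. In its $i$th term we integrate out $\Wn_i$ and $\hat T_{n-k}$ using $(\mathrm H_k)$. For the other coordinates we use the weak convergence on $(\delta/2,1]$ given by Assumption~\ref{A2}. The result is $\binom nk\frac{w_n}nf(n)^k$ times
\[
\sum_{i=1}^k\int_{(\delta/2,1]^{k-1}}(\psi h)\Big(\rho-\sum_{l\ne i}x_l\Big)\prod_{l<i}(1-\psi(x_l))\prod_{l\ne i}\nu(dx_l)+o(1),
\]
uniformly in $\rho$ by equicontinuity. The sum is continuous in $\rho$. It is the density of $\sum x_l$ under $\Sigma(x)\nu^{\otimes k}(dx)$, so it equals $K_\rho$.

(ii) Let $\Pi_n(t)=\PP(S_n\in I_n(t),B_n=1)/(w_nf(n))$. By Claim~\ref{cl:conc}, $\Phi_{n,1}\to0$ uniformly outside any neighbourhood of the support of $\psi$. Together with \eqref{decomp}, the same claim gives
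\[
\Phi_{n,1}(t)=(\psi(t)+o(1))\Pi_n(t)+o(1)
\]
locally uniformly in $(0,1)$. Formula \eqref{fbj} for $k=1$ gives $\Pi_n\le h+o(1)$, and hence $(\mathrm U_1)$. Combined with \eqref{exactk} it gives $\Pi_n\to h$, and hence $(\mathrm H_1)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:ratio}]
We combine Csisz\'ar's conditioning argument \cite{Cs} with the entropy increment argument known from random walks on groups \cite{KV}.

Let $m\ge n/2$, $1\le l\le2\sqrt n$ and $\PP(\hat T_m=x)\ge n^{-A-1}$. The law of the $m$ summands given $\hat T_m=x$ has relative entropy $O(\log n)$ with respect to the product law. By superadditivity and exchangeability, the law of the first $l$ has relative entropy $O((l/m)\log n)=o(1)$. Pinsker's inequality shows that
\begin{equation}\label{pinsker}
\PP(\hat T_{m-l}=x-y)/\PP(\hat T_m=x)\to1\quad\text{in probability, if $y$ has the law of $\hat T_l$.}
\end{equation}

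The Shannon entropy $H(\hat T_l)$ is nondecreasing in $l$ and is $O(\log n)$ for $l\le n$. So there is $1\le l\le\sqrt n$ with $H(\hat T_{l+j-1})-H(\hat T_l)=o(1)$. This difference is the relative entropy of the law of $\hat T_l+v$ with respect to that of $\hat T_{l+j-1}$, averaged over $v$ with the law of $\hat T_{j-1}$. By Markov's and Pinsker's inequalities there is a bounded $v_n$ for which these two laws have total variation distance $o(1)$.

With $\phi(y)=\PP(\hat T_{n-j-l}=x-y)$, the two probabilities in the claim are $\EE\phi(\hat T_l+v_n)$ and $\EE\phi(\hat T_{l+j-1})$. Suppose that one of them, say $a$, is at least $n^{-A}$. By \eqref{pinsker}, $\phi/a\to1$ in probability under one of the two laws, and hence under both. So the other probability is at least $(1-o(1))a\ge n^{-A-1}$. Exchanging their roles shows that they are asymptotically equal.
\end{proof}

\section{Proofs of Theorems~\ref{thm:window} and~\ref{thm:uniform}}

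We first collect local estimates for the small summands, by the Fourier method of Gnedenko and Stone \cite{St}. These give sufficiency in Theorem~\ref{thm:window}. Necessity comes from Wiener's Tauberian theorem. For Theorem~\ref{thm:uniform} we split off the $k$ largest summands and show that the rest has profile $q_n$. The separation of a tilted, truncated sum from a single jump in this last step follows the approach to untruncated sums in \cite{Ro,BBY}.

Let $V(x)=\EE(W\wedge x)^2$. It varies regularly with index $2-\bar\alpha$, and $nV(\sigma_n)\asymp\sigma_n^2$. Fix $1<p<\bar\alpha$. Assumption~\ref{A3}, Karamata's theorem and Potter's bounds \cite{BGT} give, for some $y_0$ and large $n$,
\begin{align}
&\PP(\Wn>x)\le CG(x),\qquad\EE[\Wn(\Wn\wedge x)]\le CV(x)&&(x\ge1),\label{F1}\\
&\EE\big[(\Wn_1-\Wn_2)^2;\ \Wn_1\vee\Wn_2\le y\big]\ge cV(y)&&(y_0\le y\le\sigma_n),\label{F2}\\
&V(y)/y^2\ge c\,(x/y)^p\,V(x)/x^2&&(1\le y\le x).\label{F3}
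\end{align}
For \eqref{F2}, note that $\EE[(\Wn)^2;\Wn\le y]\sim\frac{\bar\alpha}2V(y)$ for $1\ll y\ll n$, and that the left side tends to $2\Var W$ if $V$ is bounded. By \eqref{F1} and Remark~\ref{rem:C}, condition \eqref{C} holds. On the scale $\sigma_n$, the tails, truncated variances and tail means of $\Wn$ are asymptotic to those of $W$. The convergence to $Y$ therefore follows from the classical criterion for triangular schemes \cite[Chapter XVII]{Fe}.

An interval $J=(z,z+w]$ is \emph{short} if $w$ is admissible and $\ell\le w\le2\ell$. Every window of admissible width at least $\ell$ is a disjoint union of short intervals.

\begin{lemma}\label{lem:llt}
Let $u_n\to\infty$ and $\lambda_n\to0$ with $\lambda_nu_n\le1$. Let $U_n$ be a sum of $m\in[n/3,n]$ independent variables with law proportional to $e^{\lambda_nv}\one_{v\le u_n}F_n(dv)$. Let $s_n^2\asymp nV(y_n)$, where $y_n=\min\{u_n,1/|\lambda_n|,\sigma_n\}$. Then $\PP(U_n\in J)\le C/s_n$ for short $J$. If $(U_n-a_n)/s_n$ converges to a law with continuous density $g_0$, then uniformly in short $J=(z,z+w]$,
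\[
s_n\PP(U_n-a_n\in J)=wg_0(z/s_n)+o(1).
\]
\end{lemma}

\begin{proof}
Let $\varphi_n$ be the characteristic function of a summand. On $[0,y_n]$ the density of its law with respect to $F_n$ is at least $e^{-2}$. For $|\xi|\le1/y_0$, inequality \eqref{F2} gives $1-|\varphi_n(\xi)|^2\ge c\xi^2V(y_n\wedge|\xi|^{-1})$. With \eqref{F3} and $s_n=O(\sigma_n)$ we obtain $|\varphi_n(\xi)|^m\le Ce^{-c|\xi|s_n}$.

The summands converge in law to $W$. So $|\varphi_n|^m$ is exponentially small on $1/y_0\le|\xi|\le\pi/\ell$ in the lattice case, and on compact sets avoiding zero otherwise. In the lattice case, Fourier inversion and dominated convergence now give both assertions. In the other case they give the corresponding assertions for $\EE\phi(U_n-a_n-z)$, whenever $\phi$ is continuous and integrable with compactly supported Fourier transform. The indicator of an interval lies between two such functions with arbitrarily close integrals. Uniformity in $w$ follows by monotonicity.
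\end{proof}

For fixed $j\ge0$ write
\[
Q_j(J;u)=\PP\Big(T_{n-j}-n\mu_n\in J,\ \max_{i\le n-j}\Wn_i\le u\Big).
\]

\begin{lemma}\label{lem:bounds}
The following hold uniformly in short $J=(z,z+w]$, with $t=z/\sigma_n$.
\begin{enumerate}[label=(\alph*)]
\item $Q_j(J;u_n)=w\sigma_n^{-1}(g(t)+o(1))$ if $u_n\gg\sigma_n$.
\item $Q_j(J;n)\le C\sigma_n^{-1}(1+|t|)^{-p}$.
\item $Q_j(J;\eta z)\le C_\eta\sigma_n^{-1}t^{-1/(3\eta)}$ if $t\ge1$ and $0<\eta<1$.
\item $\PP(T_{n-j}-n\mu_n\le-\frac12\sigma_n\log n)$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a), and part (b) for $|t|\le1$, follow from Lemma~\ref{lem:llt} with $\lambda_n=0$, since $n\PP(\Wn>u_n)\to0$. For $|t|\ge1$ split the sum into halves. One half deviates from its mean by at least $|z|/3$, in the direction of $z$. Given that half, the other hits the required interval with probability $O(1/\sigma_n)$.

For (b), apply Chebyshev's inequality to the terms $\Wn_i\wedge|z|$ and Markov's inequality to the remainders. By \eqref{F1} and \eqref{F3}, the deviation has probability at most $CnV(|z|)/z^2\le C|t|^{-p}$.

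For (c) we use Bennett's inequality \cite{Be}. It gives $\PP(\sum(X_i-\EE X_i)\ge x)\le(ev/(xy))^{x/y}$ for independent $X_i\in[0,y]$ with $\sum\EE X_i^2\le v$. Take $y=\eta z$, $X_i=\Wn_i\wedge y$, $x=z/3$ and $v=CnV(z)$.

For (d), inequality \eqref{F1} gives $\EE e^{-\lambda(\Wn-\mu_n)}\le\exp(C\lambda^2V(1/\lambda))$. Apply Markov's inequality with $\lambda=A/\sigma_n$ and $A$ arbitrary.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $w_n\ge\ell$ be admissible, $R_n=w_n\vee\sigma_n$ and $u_n\gg\sigma_n$. Let $M_n$ be measures on $\R$ with $\sup_xM_n(x,x+R_n]=O(R_n)$. Then
\[
\frac1{w_n}\int Q_j\big((-v,w_n-v];u_n\big)\,M_n(dv)
\]
is bounded, uniformly over translates of $M_n$. It tends to $c$ if $M_n(a_n,a_n']/(a_n'-a_n)\to c$ whenever $a_n=O(\sigma_n)$, $a_n'=w_n+O(\sigma_n)$ and $a_n'-a_n\ge R_n$.
\end{lemma}

\begin{proof}
If $w_n\ge\sigma_n$, write the integral as the expectation of $M_n(-Z,w_n-Z]$, with $Z=T_{n-j}-n\mu_n$, over an event of probability $1-o(1)$. Both assertions follow, since $Z/\sigma_n$ is tight.

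If $w_n\le\sigma_n$, put $v=\sigma_ny$. By Lemma~\ref{lem:bounds}(a,b), the integrand multiplied by $\sigma_n/w_n$ equals $\int_0^1g(sw_n/\sigma_n-y)\,ds+o(1)$ and is at most $C(1+|y|)^{-p}$. The measures $\sigma_n^{-1}M_n(\sigma_n\,dy)$ are uniformly bounded on unit intervals. Under the additional hypothesis they converge vaguely to $c\,dy$. As $p>1$, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Suppose that the summands are smooth on scale $r_n\vee\sigma_n$. Let $t_n\to t\in[-\infty,\infty]$. Apply Lemma~\ref{lem:smooth} with $u_n=\eps_nn$, $c=\psi h(t)$ and
\[
M_n(\cdot)=\frac n{G(n)}\,\EE\big[\psi(\Wn/n);\ \Wn-n(t_n+\mu-\mu_n)\in\cdot\,\big].
\]
This gives $(\mathrm H_j)$ for all $j$, so the principle holds by Claim~\ref{cl:reduce}(i).

Conversely, suppose that the principle holds on scale $r_n$. Let $r_n\vee\sigma_n\le w_n\ll n$ be admissible, let $t_n\to t\in(0,1)$, and put
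\[
m_n(\cdot)=\frac n{w_nG(n)}\,\EE\Big[\psi(\Wn/n);\ \frac{\Wn-t_nn}{w_n}\in\cdot\,\Big].
\]
Let $\mathcal L_n$ be the law of $(\hat T_{n-1}-n\mu_n)/w_n$. By Claim~\ref{cl:reduce}(ii) we have $(\mathrm U_1)$, so $m_n*\mathcal L_n$ is uniformly bounded on unit intervals. Since $(\mathcal L_n)$ is tight, so is $m_n$. This holds for every $\psi$, and implies all $(\mathrm U_j)$ for all widths at least $w_n$. The same claim now gives $(\mathrm H_1)$ for these widths, when admissible. Taking $\psi=1$ near $t$, we find that $m_n*\mathcal L_n\to h(t)\,dx$ vaguely.

Along a subsequence, $m_n\to m$ vaguely and $\mathcal L_n$ converges to the law $\mathcal L$ of $\kappa Y$, for some $\kappa\in[0,1]$. The uniform bound gives $m*\mathcal L=h(t)\,dx$. We claim that $m=h(t)\,dx$, which is clear if $\kappa=0$. If $\kappa>0$, then $\mathcal L$ has a density whose Fourier transform has no zeros. By Wiener's theorem \cite[Chapter 9]{Ru}, a bounded continuous function whose convolution with such a density vanishes is zero. Apply this to $\phi*(m-h(t)\,dx)$ for all $\phi\in C_c(\R)$ to obtain the claim. Hence $m_n(0,1]\to h(t)$, which is \eqref{smooth}.
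\end{proof}

From now on Assumption~\ref{A4} is in force. Theorem~\ref{thm:uniform} rests on the following two claims, in which $J=(z,z+w_n]$ and $\theta<1$ and $\delta,\eps>0$ are fixed.

\begin{claim}\label{cl:profile}
Uniformly in $z\le\theta n$ and $u\ge z^++\delta n$, we have $Q_k(J;u)=(1+o(1))\int_Jq_n$ up to a negligible error.
\end{claim}

\begin{claim}\label{cl:edge}
Uniformly in $z\ge\eps n$ and $u\le\theta n$, we have $Q_k(J;u)=O(w_nG(n))$. If also $u\le z-\delta n$, then $Q_k(J;u)=o(w_nG(n))$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
For $k=0$ the theorem is Claim~\ref{cl:profile}, because $q_n$ is at least a negative power of $n$ on $[0,2n/3]$. Let $k\ge1$. We may assume that $\rho\to\rho_0$. For $\mathbf u\in[0,n]^k$ put $u_*=\min u_i$, $z=\rho n-\sum u_i$ and $J=(z,z+w_n]$. Singling out the $k$ largest summands shows that the probability in \eqref{uniform}, divided by $\binom nk$, lies between
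\[
\int Q_k(J;u_*-1)\,F_n^{\otimes k}(d\mathbf u)\qquad\text{and}\qquad\int Q_k(J;u_*)\,F_n^{\otimes k}(d\mathbf u).
\]
The integral in \eqref{uniform} equals $\Psi_n=\int q\,dF_n^{\otimes k}$, where $q(\mathbf u)=\int_Jq_n(x)\one_{x<u_*}\,dx$. Restricting all $u_i/n$ to a small neighbourhood of a point of $(\frac{\rho_0}{k+1},\frac{\rho_0}k\wedge1)$ gives $\Psi_n\ge cw_nG(n)^{k+1}$. We show that both integrands differ from $q$ by $o(\Psi_n)$ in $L^1(F_n^{\otimes k})$.

If $u_*\le\eps n$ with $\eps<\frac14$, then $z\ge n/4$ and $q=0$. For small $\eps$, Lemma~\ref{lem:bounds}(c) gives $Q_k(J;u_*)=o(G(n)^{k+1})$. Fix such an $\eps$. The set $\{u_*>\eps n\}$ has measure $O(G(n)^k)$, and we always have $z\wedge u_*\le n(k+\frac12)/(k+1)$. For small $\delta$ we divide this set into three parts.
\begin{itemize}
\item[--] Where $z\le u_*-\delta n$, Claim~\ref{cl:profile} gives a total error $o(\Psi_n)$.
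\item[--] Where $z\ge u_*+\delta n$, we have $q=0$, and Claim~\ref{cl:edge} gives a total error $o(\Psi_n)$.
\item[--] Where $|z-u_*|<\delta n$, the integrands and $q$ are $O(w_nG(n))$, with a constant independent of $\delta$.
\end{itemize}
The measure of the third part, divided by $G(n)^k$, is asymptotically at most
\[
\nu^{\otimes k}\Big\{x\in[\eps,1]^k\colon\Big|\rho_0-\sum x_i-\min x_i\Big|\le\delta\Big\}.
\]
This tends to zero with $\delta$. Indeed, on the limiting set $\min x_i<1$, and $\nu$ has no atoms in $(0,1)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:profile}]
We write $t=z/\sigma_n$. The first three steps concern short intervals $J=(z,z+w]$.

\smallskip\emph{Step 1: lower deviations.}
Let $t\to-\infty$ with $t\ge-2\log n$. Let $x\in J$ and $\Lambda=\Lambda_{n,n}$. For fixed $\lambda<0$ we have $\Lambda'(\lambda)\le-cn$. On the other hand, by \eqref{F1},
\[
0\le-\Lambda'(-a/\sigma_n)\le n\EE\big[\Wn(1-e^{-a\Wn/\sigma_n})\big]=O(\sigma_n)\quad\text{for fixed }a>0.
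\]
So $\Lambda'(\lambda)=x$ has a solution $\lambda=-1/y$ with $1\ll y\ll\sigma_n$. By \eqref{F1} and \eqref{F2}, a summand tilted by $\lambda$ has variance of order $V(y)$ and third moment $O(yV(y))$. As $y^2\ll nV(y)$ by \eqref{F3}, Lyapunov's central limit theorem applies to the tilted sum.

The restriction to values at most $u$ changes the normalising constant and the law of a tilted summand by $o(1/n)$, so it has no effect. Neither has the omission of $k$ summands. Undoing the tilt and using Lemma~\ref{lem:llt}, we get $Q_k(J;u)\sim wg_{n,n}(x)$. If $J$ reaches below $-\sigma_n\log n$, this and Lemma~\ref{lem:bounds}(d) show that $Q_k(J;u)$ and $\int_Jq_n$ are both negligible.

\smallskip\emph{Step 2: upper deviations without a large summand.}
Fix $0<\eta\le1/(60\alpha)$. We show that for $\sigma_n\ll z\le\frac{1+\theta}2n$ and $b_n\le b\le\eta z$,
\begin{equation}\label{nojump}
Q_k(J;b)=(1+o(1))\int_Jg_{n,b_n}(x)\one_{x\le\tau_n\sigma_n}\,dx+o(np_n(z)).
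\end{equation}
Put $\pi_n=nG(\sigma_n)=\tau_n^{-8\alpha-8}$. Potter's bounds give $np_n(z)\ge c\sigma_n^{-1}\pi_nt^{-\alpha-2}$. If $t>\tau_n$, this is at least $c\sigma_n^{-1}t^{-9\alpha-10}$, and \eqref{nojump} follows from Lemma~\ref{lem:bounds}(c).

Now let $t\le\tau_n$. Then $\alpha\ge2$, so $\pi_n\to0$ and $b_n\to\infty$. We have
\begin{equation}\label{pis}
n\PP(\Wn>b_n)\le C\pi_n^{3/4},\qquad np_n(z)\ge c\sigma_n^{-1}\pi_n^{5/4}.
\end{equation}
Let $\Lambda=\Lambda_{n,b_n}$. The first bound and Karamata's theorem give $\Lambda(0)=o(1)$, $\Lambda'(0)=o(\sigma_n)$ and $\Lambda''(0)\sim\sigma_n^2$. For $0\le\lambda\le2\tau_n/\sigma_n$ we have $\lambda b_n\to0$, so $\Lambda''(\lambda)\sim\sigma_n^2$ as well. Hence the saddle point of $x\in J$ satisfies $\lambda\sim t/\sigma_n$. The tilted summands are bounded by $b_n\ll\sigma_n$, so the central limit theorem holds, and Lemma~\ref{lem:llt} gives
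\begin{equation}\label{gauss}
Q_k(J;b_n)\sim wg_{n,b_n}(x),\qquad g_{n,b_n}(x)=\sigma_n^{-1}e^{-(1/2+o(1))t^2}.
\end{equation}
These terms are $o(np_n(z))$ if $J$ contains $\tau_n\sigma_n$. The same tilt gives $Q_{k+1}(J-v;b_n)\le Cg_{n,b_n}(x)e^{\lambda v}$ for all $v$.

By \eqref{pis} and Lemma~\ref{lem:bounds}(b), configurations with at least two summands above $b_n$ contribute $O(\pi_n^{3/2}/\sigma_n)=o(np_n(z))$. Those with exactly one, of size $v\le\eta z$, contribute at most $C\pi_n^{3/4}g_{n,b_n}(x)e^{t^2/8}$. If $e^{t^2/8}\le\pi_n^{-1/2}$, this is $o(g_{n,b_n}(x))$. Otherwise, by \eqref{gauss}, it is at most
\[
C\pi_n^{3/4}\sigma_n^{-1}e^{-t^2/4}\le C\pi_n^{7/4}\sigma_n^{-1}=o(np_n(z)).
\]
This proves \eqref{nojump}.

\smallskip\emph{Step 3: the central range.}
By Lemma~\ref{lem:bounds}(a), $Q_k(J;u)\sim w\sigma_n^{-1}g(x/\sigma_n)$ uniformly for $x\in J$, $|t|\le2L_n$ and $u\ge n/\log n$, if $L_n$ grows slowly enough. For such $L_n$ we also have $q_n(z)\sim\sigma_n^{-1}g(t)$ on $L_n<t\le2L_n$. If $\alpha<2$, this follows from $\sigma_nnp_n(\sigma_nt)\to\alpha t^{-\alpha-1}$ and the tail $g(t)\sim\alpha t^{-\alpha-1}$ of the stable density. If $\alpha\ge2$, it follows from $\pi_n\to0$ and the estimates for $\Lambda$ in Step 2. Together with Step 1, summation over short intervals proves the claim for all admissible windows of width at least $\ell$ in $(-\infty,2L_n\sigma_n]$.

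\smallskip\emph{Step 4: windows to the right.}
A window containing $[L_n\sigma_n,2L_n\sigma_n]$ can be cut into two admissible windows at a point of $L_n\sigma_n+[\ell,2\ell]$. So it remains to treat $J=(z,z+w]$ with $z\ge L_n\sigma_n$ and $\min\{r_n,z/2\}\le w\ll n$. By Lemma~\ref{lem:bounds}(d), a summand above $\frac{1+\theta}2n$ makes a negligible contribution. We may therefore assume $u\le\frac{1+\theta}2n$, after decreasing $\delta$. Put
\[
\bar p=\frac1w\int_Jp_n,\qquad M_n(\cdot)=\frac1{\bar p}\,\PP(\Wn-z\in\cdot\,,\ \eta z<\Wn\le u).
\]
We check that Lemma~\ref{lem:smooth} applies with $c=1$. We have
\[
F_n(x,x+s]\sim\int_x^{x+s}p_n\qquad\text{if }\sigma_n\ll x\le u\text{ and }\min\{r_n\vee\sigma_n,x/3\}\le s\ll n.
\]
Indeed, this is Assumption~\ref{A4} when $s\ll x$, and it follows from Assumption~\ref{A3} and Karamata's theorem when $s\ge cx$. It gives the required convergence. If $w<z/2$ it also gives the required bound, as $p_n\le C\bar p$ on $[\eta z,u+o(n)]$. If $w\ge z/2$, the total mass of $M_n$ is at most $CG(z)/\bar p=O(w)$.

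Consequently, configurations with exactly one summand above $\eta z$ contribute $(1+o(1))\int_Jnp_n$. By the bound for translates, those with at least two contribute $O(nG(\eta z))\int_Jnp_n=o(\int_Jnp_n)$. Those with none are evaluated by summing \eqref{nojump} over short intervals. The total is $(1+o(1))\int_Jq_n$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:edge}]
For small $\eta$, Lemma~\ref{lem:bounds}(c) gives $Q_k(J;\eta\eps n)=o(w_nG(n))$. For configurations with a summand above $\eta\eps n$, use a union bound and Lemma~\ref{lem:smooth} with
\[
M_n(\cdot)=\frac n{G(n)}\PP(\Wn-z\in\cdot\,,\ \eta\eps n<\Wn\le u).
\]
This gives $O(w_nG(n))$. If $u\le z-\delta n$, then $M_n$ vanishes on $(-\delta n,\infty)$, and the lemma applies with $c=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:integer}]
Let $D=kn-T_k$, so that the argument of $q_n$ in \eqref{uniform} is $y\sigma_n+D+O(1)$. Put $a_n=\sigma_n^{-1}(G(n)\bar\nu(\sigma_n/n))^k$. Comparing indices of regular variation gives
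\begin{equation}\label{compare}
a_n/G(n)^{k+1}=n^{(1-1/\bar\alpha)(\gamma^*-k\gamma)+o(1)}.
\end{equation}
We split the expectation in \eqref{uniform} at $D=L\sigma_n$ and $D=\eps n$, with $L$ large and $\eps$ small.

The law of $(n-\Wn)/\sigma_n$, divided by $G(n)\bar\nu(\sigma_n/n)$, converges vaguely on $[0,\infty)$ to the measure with distribution function $s^\gamma$. Its $k$th convolution power has distribution function $\Gamma(1+\gamma)^ks^{k\gamma}/\Gamma(1+k\gamma)$. So the range $D\le L\sigma_n$ contributes $O(a_n)$. After division by $a_n$, this contribution tends to $\Gamma(1+\gamma)^k\mathcal I_{k\gamma}g(y)$ as $n\to\infty$ and then $L\to\infty$. The limit is finite if $k\gamma<\gamma^*$.

By Assumption~\ref{A2}, the range $D>\eps n$ contributes $O(G(n)^{k+1})$. After division by $G(n)^{k+1}$, this contribution tends to $K_{k+}/(k+1)$ as $n\to\infty$ and then $\eps\to0$. The limit is finite if $k\gamma>\alpha+1$, because $\nu^{\otimes k}\{k-\sum x_i<s\}\le\bar\nu(s)^k$.

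In the middle range use $q_n(z)\le C\sigma_n^{-1}e^{-z/\sigma_n}+CnG(z)/z$ and $\PP(D\le s)\le C(G(n)\bar\nu(s/n))^k$, and sum over dyadic blocks $s<D\le2s$. The exponential term contributes a fraction of $a_n$ that vanishes as $L\to\infty$. The other term contributes at most $C\sum_sU(s)$, where
\[
U(s)=\frac{nG(s)}s\big(G(n)\bar\nu(s/n)\big)^k,\qquad U(\sigma_n)=O(a_n),\qquad U(n/2)\asymp G(n)^{k+1}.
\]
We apply Potter's bounds. If $k\gamma<\alpha+1$, the sum is a fraction of $a_n$ that vanishes as $L\to\infty$. If $k\gamma>\alpha+1$, it is a fraction of $G(n)^{k+1}$ that vanishes as $\eps\to0$. If $k\gamma=\alpha+1$, it is $n^{o(1)}G(n)^{k+1}$. With \eqref{compare} this proves both formulas.

The $L^1$ approximation in the proof of Theorem~\ref{thm:uniform} shows that the dominant range of $D$ describes the $k$ largest summands given $\mathcal E$. In case (a) it is $D=O(\sigma_n)$, and the other summands are $o(n)$ because Claim~\ref{cl:profile} holds for every $\delta$. In case (b) it is $D\asymp n$. Step 4 then shows, for every small $\eta$, that exactly one further summand exceeds $\eta z$, where $z\sim D$.
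\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:gauss}]
Here $(\Wn)$ is bounded in $L^{2+\eps}$ and $\tau_n$ grows like a power of $n$. Let $|\lambda|\le2\sigma_n^{-1}\log n$, with $b=n$ if $\lambda<0$ and $b=b_n$ otherwise. Taylor expansion gives $\Lambda_{n,b}(\lambda)=\lambda^2\sigma_n^2/2+o(1)$ and $\Lambda_{n,b}''(\lambda)\sim\sigma_n^2$. So the saddle point terms of $q_n$ are asymptotic to $\sigma_n^{-1}g(t)$ for $L_n\le|t|\le\log n$. Beyond this range both are negligible, by \eqref{gauss}. Finally, $np_n(z)=o(\sigma_n^{-1}g(t))$ for $1<t\le L_n$. The right side of \eqref{uniform} is at least a negative power of $n$, so the negligible terms can be dropped.
\end{proof}

\section{Outlook}

Our results concern a bounded excess $\rho$. Theorem~\ref{thm:window} shows that the smoothness required at values of order $n$ is optimal. We have not shown that all of Assumption~\ref{A4} is necessary for Theorem~\ref{thm:uniform}, and for $\alpha>2$ it may be possible to relax it where the Gaussian term dominates.

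The graph in Theorem~\ref{thm:graph} has independent outdegrees. In scale-free percolation and the Boolean model, where multiple condensates were found in \cite{HHKMM}, the number of edges is no longer a sum of independent terms. It would be interesting to know whether the fluctuations of the bulk also allow one to prescribe the exact number of edges in these models.

\begin{thebibliography}{99}
\footnotesize
\bibitem{Be} G. Bennett. Probability inequalities for the sum of independent random variables. \emph{J. Amer. Statist. Assoc.} 57 (1962), 33--45.
\bibitem{BBY} Q. Berger, M. Birkner and L. Yuan. Collective vs.\ individual behaviour for sums of i.i.d.\ random variables: appearance of the one-big-jump phenomenon. \emph{Ann. Fac. Sci. Toulouse Math.} 33 (2024), 1413--1485.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
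\bibitem{Ch12} A. Chakrabarty. Effect of truncation on large deviations for heavy-tailed random vectors. \emph{Stochastic Process. Appl.} 122 (2012). arXiv:1107.2476.
\bibitem{Ch17} A. Chakrabarty. Large deviations for truncated heavy-tailed random variables: a boundary case. \emph{Indian J. Pure Appl. Math.} 48 (2017). arXiv:1107.2736.
\bibitem{CB} A. Chong and K. Borovkov. Large deviation probabilities for sums of censored random variables with regularly varying distribution tails. arXiv:2506.03727, 2025.
\bibitem{Cs} I. Csisz\'ar. Sanov property, generalized $I$-projection and a conditional limit theorem. \emph{Ann. Probab.} 12 (1984), 768--793.
\bibitem{DDS} D. Denisov, A. B. Dieker and V. Shneer. Large deviations for random walks under subexponentiality: the big-jump domain. \emph{Ann. Probab.} 36 (2008), 1946--1991.
\bibitem{Do} R. A. Doney. A large deviation local limit theorem. \emph{Math. Proc. Cambridge Philos. Soc.} 105 (1989), 575--577.
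\bibitem{DS} W. Duke and R. Schulze-Pillot. Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids. \emph{Invent. Math.} 99 (1990), 49--57.
\bibitem{Fe} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.
\bibitem{HHKMM} R. van der Hofstad, P. van der Hoorn, C. Kerriou, N. Maitra and P. M\"orters. Condensation in scale-free geometric graphs with excess edges. arXiv:2405.20425, 2024.
\bibitem{IKKN} A. Ivi\'c, E. Kr\"atzel, M. K\"uhleitner and W. G. Nowak. Lattice points in large regions and related arithmetic functions: recent developments in a very classic topic. In \emph{Elementare und analytische Zahlentheorie}, Franz Steiner, 2006, 89--128.
\bibitem{KV} V. A. Kaimanovich and A. M. Vershik. Random walks on discrete groups: boundary and entropy. \emph{Ann. Probab.} 11 (1983), 457--490.
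\bibitem{KM} C. Kerriou and P. M\"orters. The fewest-big-jumps principle and an application to random graphs. arXiv:2206.14627, 2022.
\bibitem{Kr} E. Kr\"atzel. \emph{Lattice Points}. Kluwer, 1988.
\bibitem{Po} C. Pommerenke. \"Uber die Gleichverteilung von Gitterpunkten auf $m$-dimensionalen Ellipsoiden. \emph{Acta Arith.} 5 (1959), 227--257.
\bibitem{Ro} L. V. Rozovskii. Probabilities of large deviations of sums of independent random variables with common distribution function in the domain of attraction of the normal law. \emph{Theory Probab. Appl.} 34 (1989), 625--644.
\bibitem{Ru} W. Rudin. \emph{Functional Analysis}, 2nd ed. McGraw-Hill, 1991.
\bibitem{St} C. Stone. On local and ratio limit theorems. In \emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, Vol.~II, Part~2, 1967, 217--224.
\end{thebibliography}
\end{document}
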